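\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dTV}{d_{TV}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the phase transition for the corank of\\ block bidiagonal matrices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'esz\'aros showed that the corank of a uniform random block bidiagonal matrix over $\F_q$ with $n\times n$ blocks has a phase transition when the number of block columns is of order $q^{n/2}$. For three versions of the model, he determined the behavior of the corank below, at and above this threshold.

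We give a short, self-contained proof of these results and of the accompanying localization theorem. We read all three coranks off one sequence of random subspaces. A first moment inequality controls the start of this sequence. The corank is a $1$-Lipschitz function of the initial subspace, and this lets us deduce the Gaussian limit from the critical limit and the central limit theorem for independent variables.
\end{abstract}

\section{Introduction}

Fix a prime power $q$, and put $\phi_j=\prod_{i=1}^j(1-q^{-i})$ for $0\le j\le\infty$. For fixed $u\ge0$, the dimension of the kernel of a uniform random $(n+u)\times n$ matrix over $\F_q$ converges in law to a variable $J_u$ with
\[\PP(J_u=j)=q^{-j(j+u)}\frac{\phi_\infty}{\phi_j\phi_{j+u}},\qquad j\ge0.\]
The law of $J_0$, the Cohen--Lenstra corank distribution, appears for many other square random matrices~\cite{Wood}. A geometric pattern of zero entries can destroy it, as happens for band matrices whose band is too narrow~\cite{MBand}.

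In~\cite{M}, M\'esz\'aros described a transition of this kind, including the critical window, for three families of block bidiagonal matrices. The purpose of this paper is to prove his theorems more simply. The table shows the correspondence.
\[
\begin{array}{c|c|c|c}
\text{matrix}&\text{size}&\text{here}&\text{in \cite{M}}\\ \hline
C_{2k}&(k+1)n\times kn&\text{Theorem~\ref{thmeven}}&\text{Theorems 1.2 and 9.4}\\
C_{2k-1}&kn\times kn&\text{Theorem~\ref{thmodd}}&\text{Theorem 1.3}\\
\widehat C_{2k}&(k+1)n\times(k+1)n&\text{Theorems~\ref{thmtrunc} and \ref{thmloc}}&\text{Theorems 1.5 and 1.7}
\end{array}
\]

\subsection{The three models and their limit theorems}

Let $A_0,A_1,\dots$ and $B_1,B_2,\dots$ be independent uniform $n\times n$ matrices over $\F_q$, and set
\[
C_{2k+1}=\begin{pmatrix}
A_0&&&\\
B_1&A_1&&\\
&\ddots&\ddots&\\
&&B_k&A_k
\end{pmatrix}.
\]
Removing the last block column gives $C_{2k}$. Write $m=n/2$. For even $n$, removing the top $m$ and the bottom $m$ rows of $C_{2k+2}$ gives $\widehat C_{2k}$.

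Throughout, $n\to\infty$ along integers of a fixed parity, and $\Lambda=\mathbb Z+m$. Thus $\Lambda$ is $\mathbb Z$ for even $n$ and $\mathbb Z+\frac12$ for odd $n$. The numbers $k_n$ are positive integers, and
\[\eps=\eps_n=\frac{q^{-m}}{q-1},\qquad t_n=\eps k_n.\]
Implicit constants depend only on $q$, unless a subscript indicates otherwise.

For $a\in\Lambda$, let $(Z_{a,t})_{t\ge0}$ be the continuous time walk on $\Lambda$ that starts at $a$ and jumps from $b$ to $b+1$ at rate $q^{-b}$, and from $b$ to $b-1$ at rate $q^b$. Let $D_{a,t}$ count its downward jumps in $[0,t]$. For $t>0$, the pair $(D_{a,t},Z_{a,t})$ has a limit in total variation as $a\to-\infty$, see Lemma~\ref{leminfty}. We call this limit $(D_{-\infty,t},Z_{-\infty,t})$.

To define the centering constants, let $\pi_n$ and $\pi$ be the probability measures on $\{0,\dots,n\}$ and on $\Lambda$ with
\[\pi_n(h)\propto\frac{q^{h(n-h)}}{\phi_h\phi_{n-h}^2},\qquad \pi(a)\propto q^{-a^2},\]
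and put
\[\mu_n=\frac1\eps\Big(n-2\sum_{h=0}^n h\pi_n(h)\Big),\qquad \mu=\sum_{a\in\Lambda}\pi(a)q^{-a}.\]
The next three theorems hold with one constant $\sigma>0$, which depends only on $q$ and the parity of~$n$.

\begin{theorem}\label{thmeven}\hfill
\begin{enumerate}[(a)]
\item If $t_n\to0$, then $\PP(\dim\ker C_{2k_n}=0)\to1$.
\item If $t_n\to t\in(0,\infty)$, then $\dim\ker C_{2k_n}\to D_{-\infty,t}$ in total variation.
\item If $t_n\to\infty$, then $(\dim\ker C_{2k_n}-\mu_nt_n)/(\sigma\sqrt{t_n})\to N(0,1)$ in law.
\end{enumerate}
The centering constants satisfy
\begin{equation}\label{eqmu}\mu_n=\mu+O(q^{-n/2}).\end{equation}
\end{theorem}

Written out, $\mu$ equals
\[\frac{2\sum_{i\ge1}q^{-i(i-1)}}{1+2\sum_{i\ge1}q^{-i^2}}\quad\text{for even $n$},\qquad\text{and}\qquad \frac{\sqrt q\,\big(1+2\sum_{i\ge1}q^{-i^2}\big)}{2\sum_{i\ge1}q^{-i(i-1)}}\quad\text{for odd $n$}.\]

\begin{theorem}\label{thmodd}\hfill
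\begin{enumerate}[(a)]
\item If $t_n\to0$, then $\dTV\big(\dim\ker C_{2k_n-1},\ \dim\ker A_0A_1\cdots A_{k_n-1}\big)\to0$.
\item If $t_n\to t\in(0,\infty)$, then $\dim\ker C_{2k_n+1}-m\to D_{-\infty,t}+Z_{-\infty,t}$ in total variation.
\item If $t_n\to\infty$, then $(\dim\ker C_{2k_n+1}-m-\mu_nt_n)/(\sigma\sqrt{t_n})\to N(0,1)$ in law.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmtrunc}
Let $n$ be even, and take the variables $J_u$ independent of the walk.
\begin{enumerate}[(a)]
\item If $t_n\to0$, then $\dim\ker\widehat C_{2k_n}\to J_0$ in total variation.
\item If $t_n\to t\in(0,\infty)$, then $\dim\ker\widehat C_{2k_n}\to D_{0,t}+\max(Z_{0,t},0)+J_{|Z_{0,t}|}$ in total variation.
\item If $t_n\to\infty$, then $(\dim\ker\widehat C_{2k_n}-\mu_nt_n)/(\sigma\sqrt{t_n})\to N(0,1)$ in law.
\end{enumerate}
\end{theorem}

Theorem~\ref{thmodd}(a) transfers the limit laws for coranks of matrix products, such as those in~\cite{NVP,VP}, to $C_{2k_n-1}$; see \cite[Theorem~1.4]{M}.

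\subsection{The support of the vectors in the kernel}

Split each $v\in\ker\widehat C_{2k}$ into blocks $v_0,\dots,v_k\in\F_q^n$. The kernel is \emph{delocalized} if none of its nonzero vectors has a zero block. For a positive integer $L$, put $\bar k=\lfloor(k+1)/L\rfloor$. The kernel is \emph{$L$-localized} if, for each $1\le j\le L$, it contains a nonzero vector whose blocks vanish outside $(j-1)\bar k\le i<j\bar k$.

\begin{theorem}\label{thmloc}
Let $n$ be even.
\begin{enumerate}[(a)]
\item If $t_n\to0$, then $\PP(\ker\widehat C_{2k_n}\text{ is delocalized})\to1$.
\item There is an absolute constant $c>0$ such that, whenever $\limsup t_n\ge\tau>0$ and $L\ge\tau$,
\[\limsup_{n\to\infty}\PP(\ker\widehat C_{2k_n}\text{ is $L$-localized})\ge\big(c(\tau/L)^2\big)^L.\]
\end{enumerate}
\end{theorem}

\subsection{The ideas behind the proofs -- Nested subspaces}

We solve the linear system one block row at a time. Let $V_0$ be a possibly random subspace of $\F_q^n$, independent of $(A_i,B_i)_{i\ge1}$. With $A_i^{-1}$ denoting the preimage, define
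\[V_i=A_i^{-1}(B_iV_{i-1}),\qquad Y_i=\dim V_i-m,\qquad S_k=\sum_{i=1}^k\dim(V_{i-1}\cap\ker B_i).\]
For even $n$, let $\widehat A_0$ consist of the bottom $m$ rows of $A_0$, and $\widehat B_{k+1}$ of the top $m$ rows of $B_{k+1}$.

\begin{lemma}\label{lemalg}\hfill
\begin{enumerate}[(a)]
\item If $V_0=\ker A_0$, then $\dim\ker C_{2k}=S_k$ and $\dim\ker C_{2k+1}=S_k+Y_k+m$.
\item If $V_0=\ker\widehat A_0$, then $\dim\ker\widehat C_{2k}=S_k+\dim(V_k\cap\ker\widehat B_{k+1})$.
\item If two subspaces $V_0\subseteq V_0'$ are evolved with the same matrices, then for all $k$,
\begin{equation}\label{eqlip}|S_k'-S_k|+|Y_k'-Y_k|\le|Y_0'-Y_0|.\end{equation}
\end{enumerate}
\end{lemma}

The theorems will follow quickly from two statements about the pair $(S_k,Y_k)$.

\begin{proposition}\label{propcrit}
Let $t_n\to t\in[0,\infty)$.
\begin{enumerate}[(a)]
\item If $Y_0=a$ for a fixed $a\in\Lambda$, then $(S_{k_n},Y_{k_n})\to(D_{a,t},Z_{a,t})$ in total variation.
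\item If $V_0=\ker A_0$ and $t=0$, then $\PP(S_{k_n}=0)\to1$.
\item If $V_0=\ker A_0$ and $t>0$, then $(S_{k_n},Y_{k_n})\to(D_{-\infty,t},Z_{-\infty,t})$ in total variation.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{propclt}
There is a constant $\sigma\ge\sqrt{\mu/2}$, depending only on $q$ and the parity of $n$, with the following property. Let $t_n\to\infty$, and suppose that $Y_0$ is tight or that $V_0=\ker A_0$. Then $Y_{k_n}$ is tight, and $(S_{k_n}-\mu_nt_n)/\sqrt{t_n}\to N(0,\sigma^2)$ in law.
\end{proposition}

Part (a) of Proposition~\ref{propcrit} needs only the limit $(I+\eps Q)^{t/\eps}\to e^{tQ}$ for finite matrices. Two difficulties remain. The first is that $V_0=\ker A_0$ puts $Y_0$ near $-m$. We handle the initial stretch by counting vectors (Lemma~\ref{lemmoment}) and by bounding the time spent in each dimension (Lemma~\ref{lemlow}).

The second is that $t_n$ may grow arbitrarily fast. Here we cut time into periods of rescaled length $T$, and reset the dimension to about $m$ at the start of each period. This makes the periods independent. By~\eqref{eqlip}, each reset costs $O(1)$ in $L^2$, whatever $T$ is. After centering and a telescoping correction, which~\eqref{eqlip} also controls, these costs are orthogonal. Their sum is therefore $O(\sqrt{t_n/T})$, which is negligible for large $T$.

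\subsection{Comparison with earlier work}

The proof in~\cite{M} couples the rank increments with the walk $Z$ for exponentially many jumps, with explicit bounds on the jump times. It treats the start at $-\infty$ through a differential inequality and hitting time estimates. For the Gaussian limit, it decomposes the path into excursions, and proves uniform tail bounds and convergence of joint moments for them. The coupling, the differential inequality and the excursion estimates are not needed here, and neither is any bound on the mixing time. We do not recover the quantitative coupling \cite[Theorem~1.9]{M}, which is of interest in itself.

The transition matrix $P_n$ below, its stationary law and the walk $Z$ were all found in~\cite{M}. We rederive the facts about them that we use. The treatment of the last $m$ rows of $\widehat C_{2k}$, the comparison of transition probabilities with those of a matrix product, and the use of disjoint groups of columns for Theorem~\ref{thmloc}(b) also follow that paper. A first moment count appears there in the subcritical case.

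The recursion for $V_i$ is a version, with varying matrices, of the Wong sequences of a matrix pencil~\cite{Wong}. The telescoping correction is Gordin's martingale approximation~\cite{Gordin}, and approximation by independent blocks is a classical device going back to Bernstein. Starting a birth and death process from infinity by concatenating passages is standard; see for example~\cite{BMR}.

\subsection{The plan of the paper}

Section~\ref{secchain} contains the linear algebra and the basic estimates. In Section~\ref{secinfty} we construct the walk started from $-\infty$. Propositions~\ref{propcrit} and~\ref{propclt} are proved in Sections~\ref{seccrit} and~\ref{secclt}. We deduce the three corank theorems in Section~\ref{seccorank}, and Theorem~\ref{thmloc} in Section~\ref{secloc}.

\section{The chain of subspaces}\label{secchain}

\subsection{Solving the system -- The proof of Lemma~\ref{lemalg}}

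Consider the space
\[K_k=\{(v_0,\dots,v_k)\,:\,v_0\in V_0,\ B_iv_{i-1}+A_iv_i=0\text{ for }1\le i\le k\}.\]
By induction, its projection to the last block has image $V_k$ and a kernel of dimension $S_k$. Indeed, the claim about the image is immediate. The kernel can be identified with $\{v\in K_{k-1}:B_kv_{k-1}=0\}$, which has dimension $S_{k-1}+\dim(V_{k-1}\cap\ker B_k)$.

In case (a), $\ker C_{2k+1}=K_k$ and $\ker C_{2k}\cong\{v\in K_k:v_k=0\}$. In case (b), $\ker\widehat C_{2k}=\{v\in K_k:\widehat B_{k+1}v_k=0\}$. This gives the three formulas.

In case (c), $K_k$ is the kernel of the map $K_k'\to V_0'/V_0$, $v\mapsto v_0+V_0$. Hence
\[(S_k'-S_k)+(Y_k'-Y_k)=\dim K_k'-\dim K_k\le Y_0'-Y_0.\]
Both differences on the left are nonnegative, since the kernels of the two projections are nested, and so are their images.\qed

\subsection{The transition probabilities -- The proof of \eqref{eqmu}}

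A $u\times v$ matrix of rank $r$ factors into a $u\times r$ and an $r\times v$ matrix of rank $r$ in exactly $|\mathrm{GL}_r(\F_q)|$ ways. This gives the classical formula
\begin{equation}\label{eqrank}
\PP(\text{a uniform $u\times v$ matrix has rank }r)=q^{-(u-r)(v-r)}\frac{\phi_u\phi_v}{\phi_{u-r}\phi_{v-r}\phi_r},\qquad 0\le r\le\min(u,v).
\end{equation}
Let $P_n(d,r)$ be the probability that a uniform $(n-d)\times n$ matrix has rank $r$. Reveal $V_0,B_1,A_1,B_2,\dots$ in this order. Then $\dim B_iV_{i-1}$ is the rank of a uniform map $V_{i-1}\to\F_q^n$, and $\codim V_i$ is the rank of a uniform map $\F_q^n\to\F_q^n/B_iV_{i-1}$. So
\[\codim V_0,\quad\dim B_1V_0,\quad\codim V_1,\quad\dim B_2V_1,\quad\dots\]
is a Markov chain with transition matrix $P_n$.

Call $n-d-r\ge0$ the \emph{defect} of a step from $d$ to $r$. If $\delta$ and $\delta'$ are the defects of the two steps from $\codim V_{i-1}$ to $\codim V_i$, then
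\begin{equation}\label{eqinc}S_i-S_{i-1}=\delta,\qquad Y_i-Y_{i-1}=\delta'-\delta.\end{equation}
Let $\mathcal F_i$ be generated by $V_0,B_1,A_1,\dots,B_i,A_i$. We see that, given $\mathcal F_i$, the law of $(S_{i+j}-S_i,Y_{i+j})_{j\ge0}$ depends only on $Y_i$.

Let $p_d(j)$ be the probability that a step from $d$ has defect $j$. By~\eqref{eqrank},
\begin{equation}\label{eqzero}p_d(0)=\frac{\phi_n}{\phi_d}\le1-q^{-d-1}\qquad\text{for }d<n.\end{equation}
Also, $p_d(1)=\frac{q^{-d}}{q-1}(1-q^{d-n})\phi_n/\phi_{d+1}$ and $p_d(j)=O(q^{-j(d+j)})$. Since $1\le\phi_j/\phi_\infty=1+O(q^{-j})$, we get for $|a|\le m$ that
\begin{equation}\label{eqdefect}
p_{m+a}(1)=\eps q^{-a}+O(\eps^2q^{2|a|}),\qquad\sum_{j\ge2}j\,p_{m+a}(j)=O(\eps^2q^{2|a|}).
\end{equation}
If $Y_{i-1}=a$, the two steps in~\eqref{eqinc} start from $m-a$ and $m+a-\delta$. So the increment of $(S,Y)$ is
\begin{equation}\label{eqrates}
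\begin{cases}
(0,1)&\text{with probability }\eps q^{-a}+O_a(\eps^2),\\
(1,-1)&\text{with probability }\eps q^{a}+O_a(\eps^2),\\
(0,0)&\text{with probability }1-\eps(q^a+q^{-a})+O_a(\eps^2).
\end{cases}
\end{equation}

The measure $\pi_n$ is stationary for $P_n$, because
\[\pi_n(d)P_n(d,r)\propto\frac{q^{d(n-d)+r(n-r)-(n-d)(n-r)}}{\phi_d\phi_{n-d}\phi_r\phi_{n-r}\phi_{n-d-r}}\qquad(d+r\le n)\]
is symmetric in $d$ and $r$. Moreover, $\pi_n(m+a)$ is proportional to $q^{-a^2}\phi_\infty^3/(\phi_{m+a}\phi_{m-a}^2)=q^{-a^2}(1+O(\eps q^{|a|}))$. Normalizing, we obtain
\begin{equation}\label{eqpi}\pi_n(m+a)=\pi(a)\big(1+O(\eps q^{|a|})\big),\qquad|a|\le m.\end{equation}
By its definition, $\eps\mu_n$ is the mean defect of a stationary step. Thus \eqref{eqdefect} and~\eqref{eqpi} give
\[\mu_n=\sum_{|a|\le m}\pi(a)\big(1+O(\eps q^{|a|})\big)\big(q^{-a}+O(\eps q^{2|a|})\big)=\mu+O(\eps),\]
which is~\eqref{eqmu}.

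\subsection{Two first moment bounds}

Both bounds hold for every choice of $V_0$.

\begin{lemma}\label{lemmoment}
Let $F_k=q^{S_k}(1+q^{Y_k})$. Then $\E F_k\le e^{2q\eps k}\,\E F_0$.
\end{lemma}
\begin{proof}
Condition on $\mathcal F_{i-1}$, and put $x=q^{-m}$, $y=x|V_{i-1}|$ and $H=|V_{i-1}\cap\ker B_i|$. A uniform matrix sends each nonzero vector to a uniform vector. Therefore
\[\E H\le1+xy\qquad\text{and}\qquad\E\big(|V_i|\,\big|\,B_i\big)\le1+|B_iV_{i-1}|=1+|V_{i-1}|/H.\]
It follows that
\[\E\big[H(1+x|V_i|)\big]\le(1+x)(1+xy)+y\le(1+x)^2(1+y).\]
Multiplying by $q^{S_{i-1}}$, we get $\E(F_i\mid\mathcal F_{i-1})\le(1+x)^2F_{i-1}\le e^{2q\eps}F_{i-1}$.
\end{proof}

\begin{lemma}\label{lemlow}
For $0\le d\le n$ and $\ell\ge0$, we have $\PP(S_\ell=0,\ \dim V_\ell<d)\le2q^d/(\ell+1)$.
\end{lemma}
\begin{proof}
By~\eqref{eqinc}, $\dim V_i$ does not decrease as long as $S_i=0$. So for $j<d$, the times $i$ with $S_i=0$ and $\dim V_i=j$ form an interval. This interval continues at each step with probability $p_{n-j}(0)p_j(0)\le1-q^{-j-1}$, so its expected size is at most $q^{j+1}$. On the event in the lemma, these intervals cover $\{0,\dots,\ell\}$. Now use Markov's inequality and $\sum_{j<d}q^{j+1}\le2q^d$.
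\end{proof}

\section{The walk started from $-\infty$}\label{secinfty}

The jump chain of $Z$ is biased towards the origin, so it is recurrent. In particular, $Z$ does not explode. We abbreviate $W_{a,t}=(D_{a,t},Z_{a,t})$.

\begin{lemma}\label{leminfty}
For each $t>0$, there is a random variable $W_{-\infty,t}$ such that $W_{a,s}\to W_{-\infty,t}$ in total variation as $(a,s)\to(-\infty,t)$.
\end{lemma}
\begin{proof}
For each $a\in\Lambda$, let \emph{piece $a$} be an independent copy of the walk started at $a$ and stopped when it reaches $a+1$. By the strong Markov property, we may realize $Z_{a,\cdot}$ by concatenating the pieces $a,a+1,\dots$

The first jump of piece $a$ is downward with probability at most $q^{2a}$, and its first holding time has mean at most $q^a$. Both bounds are summable over $a<0$. So almost surely, all sufficiently negative pieces consist of a single upward jump, and the total duration $T_a$ of the pieces below $a$ is finite and tends to $0$ as $a\to-\infty$.

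Concatenate all the pieces, and let $W_{-\infty,t}$ record the number of downward jumps and the position of the resulting path at time $t$. Almost surely, for all sufficiently negative $a$,
\[W_{a,s}=W_{-\infty,T_a+s}\qquad\text{for all }s\ge0.\]
Each $T_a$ is independent of $Z_{a,\cdot}$ and has no atoms, since it has an independent exponential summand. Hence the path is almost surely constant near the given time $t$. It follows that $\PP(W_{a,s}\ne W_{-\infty,t})\to0$.
\end{proof}

\section{Up to criticality -- The proof of Proposition~\ref{propcrit}}\label{seccrit}

\emph{Part (a).} Let $\Gamma\subset\mathbb Z_{\ge0}\times\Lambda$ be a finite set containing $(0,a)$, and let $Q_\Gamma$ be the $\Gamma\times\Gamma$ submatrix of the rate matrix of $W_{a,\cdot}$. By~\eqref{eqrates}, the corresponding submatrix of the transition matrix of $(S_i,Y_i)$ is $I+\eps Q_\Gamma+O_\Gamma(\eps^2)$. Its $k_n$th power tends to $e^{tQ_\Gamma}$. Thus for every $w$,
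\[\liminf_{n\to\infty}\PP\big((S_{k_n},Y_{k_n})=w\big)\ge\PP(W_{a,t}=w,\ W_{a,s}\in\Gamma\text{ for all }s\le t).\]
As there is no explosion, the right side increases to $\PP(W_{a,t}=w)$ when $\Gamma$ exhausts the state space. These lower bounds sum to $1$ over $w$, which forces convergence in total variation.

\medskip
\emph{Part (b).} Since $\E|\ker A_0|\le2$, Lemma~\ref{lemmoment} gives
\begin{equation}\label{eqF}\E(F_k-1)\le(1+2q^{-m})e^{2q\eps k}-1.\end{equation}
For $k=k_n$ this tends to $0$. We always have $F_k\ge1$, and $F_k\ge2$ when $S_k>0$, so the claim follows.

\medskip
\emph{Part (c).} Let $\eta>0$. By Lemma~\ref{leminfty}, we can choose first a large $R>0$ and then a small $s\in(0,t)$ so that
\[\dTV(W_{a,t-s},W_{-\infty,t})<\eta\quad\text{for all }a<-R,\qquad\text{and}\qquad q^R(e^{2qs}-1)<\eta.\]
Then choose $b\in\Lambda$ with $b<-R$ and $2q^b/s<\eta$. Put $\ell=\lfloor s/\eps\rfloor$.

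If $S_\ell>0$ or $Y_\ell\ge-R$, then $F_\ell-1\ge q^{-R}$. By~\eqref{eqF}, this has probability less than $\eta$ for large $n$. By Lemma~\ref{lemlow},
\[\PP(S_\ell=0,\ Y_\ell<b)\le\frac{2q^{m+b}}{\ell+1}\le\frac{2q^b}s<\eta.\]
So with probability at least $1-2\eta$, we have $(S_\ell,Y_\ell)=(0,a)$ for one of the finitely many $a\in\Lambda\cap[b,-R)$. Given such a value, the law of $(S_{k_n},Y_{k_n})$ tends to that of $W_{a,t-s}$, by the Markov property and part (a). Hence
\[\limsup_{n\to\infty}\dTV\big((S_{k_n},Y_{k_n}),W_{-\infty,t}\big)\le3\eta.\]
As $\eta$ was arbitrary, the proof is complete.\qed

\section{Gaussian fluctuations -- The proof of Proposition~\ref{propclt}}\label{secclt}

We write $\|\cdot\|$ for the $L^2$ norm. Until Section~\ref{secstart}, we let $\codim V_0$ have law $\pi_n$. Then $(Y_i)$ is stationary, $\E(S_i-S_{i-1})=\eps\mu_n$, and $\|Y_i\|=O(1)$ by~\eqref{eqpi}.

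\subsection{A martingale}

Fix $n$, and let $\E_a$ denote expectation given $Y_0=a$. The finite chain $(Y_i)$ has positive transition probabilities, because $P_n(d,0)P_n(0,r)>0$. So $\E_a(S_i-S_{i-1})\to\eps\mu_n$ geometrically fast, and the limit
\[g(a)=\lim_{k\to\infty}(\E_aS_k-k\eps\mu_n)\]
exists. The dependence of the rate on $n$ does not matter: applying~\eqref{eqlip} to two nested subspaces gives
\[|g(a)-g(b)|\le|a-b|\]
for every $n$. Conditioning on the first step gives $g(a)=\E_a[S_1-\eps\mu_n+g(Y_1)]$. Therefore
\[M_k=S_k-k\eps\mu_n+g(Y_k)-g(Y_0)\]
is an $(\mathcal F_k)$-martingale with identically distributed increments. Put $\sigma_n=\|M_1\|/\sqrt\eps$. For $i\le k$, we have
\begin{equation}\label{eqM}
\|M_k-M_i\|=\sigma_n\sqrt{\eps(k-i)},\qquad\|g(Y_k)-g(Y_i)\|=O(1).
\end{equation}

To bound $\sigma_n$ from below, fix $a\in\Lambda$ and consider the events that $(Y_0,S_1,Y_1)$ equals $(a,0,a+1)$ and that it equals $(a+1,1,a)$. By \eqref{eqrates}, \eqref{eqpi} and the identity $\pi(a+1)q^{a+1}=\pi(a)q^{-a}$, each has probability $(1+o(1))\eps\pi(a)q^{-a}$. The values of $M_1$ on these two events add up to $1-2\eps\mu_n$, so their squares add up to at least $\frac12-o(1)$. Summing over $a$ and using Fatou's lemma, we get
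\begin{equation}\label{eqpos}\liminf_{n\to\infty}\sigma_n^2\ge\mu/2.\end{equation}

\subsection{Independent periods}

Let $a_*$ be the element of $\{0,\frac12\}$ that lies in $\Lambda$. Fix $T\ge1$, and put $\ell=\lfloor T/\eps\rfloor$. The implicit constants below do not depend on $T$.

For $j\ge1$, choose by a fixed rule a subspace of dimension $m+a_*$ that contains or is contained in $V_{(j-1)\ell}$. Evolve it with the matrices $A_i,B_i$ for $(j-1)\ell<i\le j\ell$, and let $G_j$ be the value of $S$ that it accumulates in these $\ell$ steps. Then $G_j$ is $\mathcal F_{j\ell}$-measurable, and its law given $\mathcal F_{(j-1)\ell}$ is that of $S_\ell$ given $Y_0=a_*$. Thus the $G_j$ are i.i.d., and by~\eqref{eqlip},
\begin{equation}\label{eqreset}|S_{j\ell}-S_{(j-1)\ell}-G_j|\le|Y_{(j-1)\ell}-a_*|.\end{equation}

The variables
\[\Delta_j=M_{j\ell}-M_{(j-1)\ell}-(G_j-\E G_j)\]
are martingale differences for $(\mathcal F_{j\ell})$, so they are orthogonal. Each $\Delta_j$ is obtained by centering
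\[\big(S_{j\ell}-S_{(j-1)\ell}-G_j\big)+\big(g(Y_{j\ell})-g(Y_{(j-1)\ell})\big),\]
so $\|\Delta_j\|=O(1)$ by \eqref{eqM} and~\eqref{eqreset}. Hence for every $N$,
\begin{equation}\label{eqkey}\Big\|M_{N\ell}-\sum_{j=1}^N(G_j-\E G_j)\Big\|=O(\sqrt N).\end{equation}
We use this estimate twice: first to show that $\sigma_n$ converges, and then to prove the limit theorem.

As $n\to\infty$, Proposition~\ref{propcrit}(a) shows that $G_1\to D_{a_*,T}$ in law, and Lemma~\ref{lemmoment} shows that $\E q^{G_1}$ stays bounded. So all moments of $G_1$ converge to those of $D_{a_*,T}$, which are finite. Put $s_T=\sqrt{\Var(D_{a_*,T})/T}$. Taking $N=1$ in~\eqref{eqkey} and using~\eqref{eqM}, we find
\[\limsup_{n\to\infty}|\sigma_n-s_T|=O(T^{-1/2}).\]
Since $T$ is arbitrary, $\sigma_n$ has a finite limit $\sigma$, and $s_T\to\sigma$ as $T\to\infty$. By~\eqref{eqpos}, $\sigma^2\ge\mu/2$.

Now let $T$ be so large that $s_T>0$, and take $N=\lfloor k_n/\ell\rfloor\sim t_n/T\to\infty$. By Lyapunov's central limit theorem,
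\[U_n=\frac1{\sqrt{t_n}}\sum_{j=1}^N(G_j-\E G_j)\to N(0,s_T^2)\quad\text{in law.}\]
Let $X_n=(S_{k_n}-\mu_nt_n)/\sqrt{t_n}$. By~\eqref{eqM}, $\|S_{k_n}-\mu_nt_n-M_{N\ell}\|\le\sigma_n\sqrt T+O(1)$. Together with~\eqref{eqkey}, this gives $\limsup_n\|X_n-U_n\|=O(T^{-1/2})$. So for every real $\theta$,
\[\limsup_{n\to\infty}\big|\E e^{\mathrm i\theta X_n}-e^{-\theta^2s_T^2/2}\big|=O(|\theta|T^{-1/2}).\]
Letting $T\to\infty$, we conclude that $X_n\to N(0,\sigma^2)$ in law.

\subsection{Other initial subspaces}\label{secstart}

Suppose that $Y_0$ is tight. Sample an independent codimension from $\pi_n$, and choose a subspace $V_0'$ of that codimension which contains or is contained in $V_0$. By~\eqref{eqlip}, both $|S_{k_n}-S'_{k_n}|$ and $|Y_{k_n}-Y'_{k_n}|$ are at most the tight variable $|Y_0-Y_0'|$. So the limit theorem and the tightness of $Y_{k_n}$ carry over from the stationary case.

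If $V_0=\ker A_0$, put $\ell=\lfloor1/\eps\rfloor$. By Proposition~\ref{propcrit}(c), $(S_\ell,Y_\ell)$ is tight. Apply the previous paragraph to the $k_n-\ell$ steps starting from $V_\ell$. This suffices, because dropping the first $\ell$ steps changes $S_{k_n}$ by a tight amount and $t_n$ by at most $1$, while $\mu_n$ is bounded.\qed

\section{From subspaces to coranks -- The proofs of Theorems~\ref{thmeven}, \ref{thmodd} and~\ref{thmtrunc}}\label{seccorank}

Take $V_0=\ker A_0$. By Lemma~\ref{lemalg}(a), the two propositions immediately give parts (a)--(c) of Theorem~\ref{thmeven} and parts (b) and (c) of Theorem~\ref{thmodd}.

For Theorem~\ref{thmodd}(a), note that $\ker A_0\cdots A_i=A_i^{-1}(\ker A_0\cdots A_{i-1})$. So the dimensions of these kernels form a Markov chain that starts at $\dim V_0$ and moves from $d$ to $d+j$ with probability $p_d(j)$. The probability that $\dim V_i$ makes the same move while $S_i$ stays constant is $p_{n-d}(0)p_d(j)\le p_d(j)$. Summing over paths, we see that the law of $\dim\ker A_0\cdots A_{k-1}$ is pointwise at least the measure
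\[d\mapsto\PP(S_{k-1}=0,\ \dim V_{k-1}=d).\]
The same holds for the law of $\dim\ker C_{2k-1}=S_{k-1}+\dim V_{k-1}$. The distance between the two laws is thus at most $\PP(S_{k-1}>0)$. For $k=k_n$, this tends to $0$ by Proposition~\ref{propcrit}(b).

For Theorem~\ref{thmtrunc}, take $V_0=\ker\widehat A_0$, so that $\PP(Y_0=0)=\phi_n/\phi_m\to1$. Given $\mathcal F_k$ with $Y_k=a$, the term $\dim(V_k\cap\ker\widehat B_{k+1})$ in Lemma~\ref{lemalg}(b) is the dimension of the kernel of a uniform $m\times(m+a)$ matrix. By~\eqref{eqrank}, for fixed $a$ it converges in total variation to $\max(a,0)+J_{|a|}$. Parts (a) and (b) now follow from Proposition~\ref{propcrit}(a). If $t_n\to\infty$, then $Y_{k_n}$ is tight by Proposition~\ref{propclt}, so this term is tight as well. Part (c) then follows from the same proposition.\qed

\section{Localization and delocalization -- The proof of Theorem~\ref{thmloc}}\label{secloc}

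\emph{Part (a).} Take $V_0=\ker\widehat A_0$. Suppose that some $v\in\ker\widehat C_{2k_n}$ has a zero block $v_i$ after a nonzero block. Then $(v_0,\dots,v_i)$ is a nonzero element of $K_i$ with last block zero, so $S_{k_n}\ge S_i>0$. Since $\PP(Y_0=0)\to1$, Proposition~\ref{propcrit}(a) with $t=0$ shows that this has probability $o(1)$. Reversing the order of the rows and of the columns preserves the law of $\widehat C_{2k_n}$. So the same bound holds for a zero block before a nonzero block.

\medskip
\emph{Part (b).} Take $V_0=\ker A_0$. The $L$ groups of $\bar k$ block columns are independent. Apart from rows that are identically zero, each is a copy of $C_{2\bar k}$, possibly with some rows removed. Hence the kernel is $L$-localized with probability at least $\PP(S_{\bar k}>0)^L$.

Put $x=\tau/L\le1$ and $\ell=\lfloor x/(3\eps)\rfloor$, so that $2\ell\le\bar k$ for infinitely many $n$. Define the integer $d$ by $q^d\le\ell/4<q^{d+1}$. For large $n$, we have $1\le d\le n$. By Lemma~\ref{lemlow}, with probability at least $\frac12$ we have $S_\ell>0$ or $\dim V_\ell\ge d$. In the second case, the dimension stays at least $d$ until $S$ increases. By~\eqref{eqzero}, each such step increases $S$ with probability at least $q^{d-n-1}$. Therefore
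\[\PP(S_{2\ell}>0)\ge\tfrac12\big(1-\exp(-\ell q^{d-n-1})\big),\qquad\text{where}\quad\ell q^{d-n-1}\ge\frac{\ell^2q^{-n}}{4q^2}\to\frac{(q-1)^2x^2}{36q^2}\ge\frac{x^2}{144}.\]
Since $1-e^{-y}\ge y/2$ on $[0,1]$, the claim holds with $c=1/576$.\qed

\end{document}
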